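\documentclass[10pt,aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universal sound absorption in a solvable model of elastically coupled blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the ratio of the phonon wavelength $\lambda$ to the mean free path $l$ from a Hamiltonian for a glass. The model is an elastic solid divided into blocks with random many-body stress operators, taken in a solvable large-$N$ limit. At strong coupling the loss angles $\phi\simeq\lambda/2\pi l$ of transverse and longitudinal sound obey $2\phi_t^2+\phi_l^2=(\pi^2/\kappa)\tanh^2(\omega/2T)$. The large number $\kappa\propto(\xi/a)^3$ counts the elastic modes per internal degree of freedom in a block of size $\xi$. Coupling constants, moduli and the internal energy scales of the blocks all cancel. No scaling ansatz is used. We prove that the saddle-point equation has a unique stable solution, and we bound its absorption from above and below with constants independent of coupling and temperature. The universal value is a ceiling on the averaged absorption, and strong coupling attains it.
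\end{abstract}
\maketitle

Below about 1~K, sound in most glasses travels a few hundred wavelengths before it is absorbed, whatever the chemistry of the sample \cite{Pohl}. For resonant absorption the Standard Tunneling Model \cite{STM} gives $\lambda/l=2\pi^2C_0\tanh(\omega/2T)$, with $\hbar=k_B=1$. The tunneling strength $C_0$ is a density of states, times a squared deformation potential, divided by a modulus. These are independent inputs, so the model offers no reason for $C_0$ to be nearly the same in different materials.

Turlakov \cite{Turlakov} proposed that only geometry matters. From a shear relaxation time $\tau_s(k)$ that falls steeply at $k=1/\xi$ he obtained $\lambda/l=\frac23(c_t/c_l)^2F$ with $F\simeq(a/\xi)^3$. Here $a$ is the atomic spacing and $c_{t,l}$ are the sound velocities. The factor $F$, however, depends on the assumed relaxation law. For $\omega\tau_s=(k_\omega/k)^\gamma$ with $\gamma>3$, its defining integral is
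\[
F=\frac{a^3}{\pi}\int_0^\infty\frac{\omega\tau_s\,k^2dk}{1+\omega^2\tau_s^2}
=\frac{(k_\omega a)^3}{2\gamma\cos(3\pi/2\gamma)},
\]
which vanishes as the threshold becomes sharp. Yu and Leggett \cite{Leggett} had conjectured a different origin: the elastic interaction between generic anharmonic blocks erases their microscopic parameters. The quantitative versions of this idea \cite{VL,ZL,Shukla} rely on uncontrolled approximations.

In this Letter we establish the Yu--Leggett mechanism in a solvable model. We obtain an absorption law that depends only on a count of modes and contains no assumed relaxation spectrum. A standard large-$N$ saddle-point calculation reduces the Hamiltonian to one nonlinear equation, Eq.~(\ref{main}). From that equation onward the law is proved.

Consider an isotropic solid with bulk modulus $K$ and shear modulus $\mu$. Its displacement is a sum of plane waves filling the Brillouin zone. Each branch $\alpha=t,t,l$ thus has one mode per atom, and sums over $\alpha$ always have three terms. We resolve the strain at an atomic site $\mathbf x$ into orthonormal components, the dilatation $e_0={\rm tr}\,e/\sqrt3$ and the shears $e_1,\dots,e_5$. The Hamiltonian is
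\begin{multline}
H=a^3\sum_{\mathbf x}\Big[\tfrac32Ke_0^2+\mu\sum_{i\ge1}e_i^2\Big]\\
+\sum_{\mathbf x,i}e_i(\mathbf x)\Theta_i(\mathbf x)+\sum_{\rm blocks}H_b .
\label{H}
\end{multline}
As in Ref.~\cite{VL}, the inertia of virtual phonons is neglected, so the strain mediates an instantaneous interaction between the stresses $\Theta_i$.

Our \textbf{assumption about the blocks} is the following. {\it Each block, of volume $\xi^3$, carries $N$ Majorana operators $\psi$. Each $\Theta_i(\mathbf x)$ is a Hermitian combination of all products of $p$ of the operators of its block ($p$ even), with independent centered Gaussian coefficients.} The mean square of $\Theta_i$ is $a^3\chi_i$, with $\chi_i=\chi_s>0$ for the shears and $\chi_0\ge0$. The internal Hamiltonian $H_b$ is zero or any finite sum of independent Sachdev--Ye--Kitaev (SYK) Hamiltonians \cite{SY,MS} of orders $p,2p,3p,\dots$ The Majorana operators are only a device for building generic noncommuting stresses. We take $N\to\infty$ and then $p\to\infty$ at fixed
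\begin{equation}
\kappa=\frac{4p^2}{N}\Big(\frac{\xi}{a}\Big)^3\equiv\frac1{\eps^2},
\end{equation}
and use the uniform replica-diagonal saddle point, as is usual for such models \cite{MS,YSYK,KCA}.

Let $G(\tau)=\langle\psi(\tau)\psi(0)\rangle$ for $0<\tau<\beta=1/T$, with $G(0^+)=\frac12$, and let $f=(2G)^p$. A hat denotes a Fourier coefficient at $\Omega_n=2\pi nT$. The Gaussian average adds
$-\frac12a^3\sum_{\mathbf x,i}\chi_i\iint f(\tau-\tau')e_i(\tau)e_i(\tau')$
to the action. This replaces $\mu$ by $\mu-\chi_s\hat f/2$ and $K$ by $K-\chi_0\hat f/3$. At every wavevector, the modulus of branch $\alpha$ is therefore multiplied by
\begin{gather}
M_\alpha=1-\hat\Pi_\alpha,\qquad \Pi_\alpha(\tau)=w_\alpha f(\tau),\nonumber\\
w_t=\frac{\chi_s}{2\mu},\qquad w_l=\frac{\chi_0+2\chi_s}{3K+4\mu}.
\label{w}
\end{gather}
Integrating out the displacement leaves the action per block
\begin{multline*}
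-N\ln{\rm Pf}(\partial_\tau-\Sigma)+\frac{\xi^3}{2a^3}\sum_{\alpha,n}\ln M_\alpha(\Omega_n)\\
+\frac N2\iint\Big[\Sigma G-\sum_{j\ge1}\frac{u_jf^j}{4jp^2}\Big].
\end{multline*}
Here $\Sigma$ is the self-energy, and $u_j\ge0$ is the normalized variance of the term of order $jp$ in $H_b$. Variation with respect to $G$ gives $4p\Sigma G=V$, with $V$ defined below. For large $p$ we have $G=\frac12+(\ln f)/2p$, and the Dyson equation becomes $G''=\Sigma$ \cite{MS}. Hence
\begin{gather}
(\ln f)''=V\equiv\kappa\sum_\alpha\Pi_\alpha D_\alpha+U(f),\label{main}\\
\hat D_\alpha=\frac1{M_\alpha}-1,\qquad U(f)=\sum_{j\ge1}u_jf^j,\nonumber
\end{gather}
with $f(0)=f(\beta)=1$.

We call a bounded function a {\it correlator} if it has the form $\int_{E\ge0}d\rho(E)P_E(\tau)$ with $\rho\ge0$, where
\[
P_E(\tau)=\frac{E\cosh E(\beta/2-\tau)}{2\sinh(\beta E/2)},\qquad
\hat P_E=\frac{E^2}{E^2+\Omega_n^2},
\]
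and $P_0=T$. Correlators are log-convex and symmetric about $\beta/2$. The class is closed under sums, products and bounded pointwise limits. A solution of Eq.~(\ref{main}) is {\it stable} if $f$ is a correlator and all static moduli $M_\alpha(0)$ are positive.

The spectral form defines $M_\alpha(\Omega)$ for all $\Omega>0$. It also defines the retarded continuation $M^R_\alpha(\omega)=|M^R_\alpha|e^{-i\phi_\alpha}$, where $\phi_\alpha$ is the loss angle. A sound wave has $k\propto\omega/\sqrt{M^R}$ and $1/l=2\,{\rm Im}\,k$, so
\begin{equation}
\lambda/l=4\pi\tan(\phi/2).
\label{ll}
\end{equation}
We first control the thermal averages
\begin{equation}
L_\alpha(\tau)=\int_0^\infty\frac{d\omega}{\pi}\,\phi_\alpha(\omega)\,
\frac{\cosh\omega(\beta/2-\tau)}{\sinh(\beta\omega/2)} .
\label{L}
\end{equation}
The energy scale of the elastic interaction is $J=(\kappa\sum_\alpha w_\alpha^2)^{1/2}$. Let $\nu\in(0,\pi T)$ solve $\nu=J\cos(\beta\nu/2)$, and put
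\[
\sigma(\tau)=\frac{\cos\nu(\tau-\beta/2)}{\nu},\qquad
\delta=\max_{\nu/J\le x\le1}\frac{U(x)}{J^2x^2}.
\]
As $T/J\to0$, $\sigma$ tends to $S(\tau)=\sin(\pi T\tau)/\pi T$. The number $\delta$ compares the internal dynamics of a block with the elastic interaction. For $T\le J/4$ we have $\nu>2T$, so $\delta\le U(1)/2JT$. Thus $\delta\to0$ at strong coupling for every $H_b$. If $u_1=0$, then $\delta=U(1)/J^2$ at all temperatures.

\textbf{Theorem.} {\it (i) For all values of the parameters and all $T>0$, Eq.~(\ref{main}) has exactly one stable solution. It satisfies}
\begin{equation}
\sum_\alpha\Big[\int_0^\infty\frac{d\omega}{\pi T}\,\frac{\sin\phi_\alpha(\omega)}{\sinh(\beta\omega/2)}\Big]^2\le\frac{2\pi^2}{\kappa}.
\label{ceiling}
\end{equation}
{\it (ii) There are absolute constants $\eps_0,C>0$ such that, for $\eps\le\eps_0$, any $w_\alpha$ and $U$, all $0<T\le J/4$ and all $\tau$,}
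\begin{equation}
1-\delta-C\eps\le\kappa\,\sigma(\tau)^2\sum_\alpha L_\alpha(\tau)^2\le1+C\eps .
\label{two}
\end{equation}

Perturbation theory in $\eps$ cannot give (ii), because its terms grow as powers of $\eps\ln(J/T)$. The proof instead has five steps. Throughout, $C$ denotes varying absolute constants, $*$ is convolution on the time circle, and the branch index is dropped where possible.

{\it 1. Positivity and the ceiling.} For a stable solution, $M$ is a complete Bernstein function of $\Omega^2$ that tends to 1 at infinity. Hence $1/M-1$ and $-\ln M$ are Stieltjes functions of $\Omega^2$, that is, positive superpositions of $1/(E^2+\Omega^2)$ \cite{SSV}. It follows that
\[
D=\sum_{j\ge1}\Pi^{*j},\qquad L=\sum_{j\ge1}\Pi^{*j}/j
\]
are correlators, and so is $V$. The absorptive parts of $\Pi$, $D$ and $L$ are $|M^R|\sin\phi$, $\sin\phi/|M^R|$ and $\phi$.

This $L$ coincides with Eq.~(\ref{L}) provided $\Pi$ has no spectral atom at $E=0$. Such an atom would produce one in $D$ and in the spectral measure $\rho_V$ of $V$. But Eq.~(\ref{main}) gives
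\begin{align}
h(t)&\equiv-\ln\frac{f(\beta/2+it)}{f(\beta/2)}\nonumber\\
&=\int d\rho_V\,P_E(\beta/2)\,\frac{1-\cos Et}{E^2}.
\label{h}
\end{align}
So $f(\beta/2+it)$ would tend to zero, whereas an atom gives it a positive time average. There is therefore no atom.

Since $V/f$ is a correlator, it is log-convex, and $(\ln V)''\ge(\ln f)''=V$. The function $V_*=2/S^2$ satisfies $(\ln V_*)''=V_*$. We now use Ahlfors' comparison argument \cite{Ahlfors}. The ratio $V/V_*$ vanishes at both ends of the interval. At its maximum, $0\ge[\ln(V/V_*)]''\ge V-V_*$. Hence
\begin{equation}
V\le 2/S^2 .
\label{V}
\end{equation}
The Cauchy--Schwarz inequality for the spectral integrals of $\Pi(\beta/2)$ and $D(\beta/2)$ now gives Eq.~(\ref{ceiling}). For $0<\tau\le\beta/2$ we have $S\ge2\tau/\pi$ and $-f'/f=\int_\tau^{\beta/2}V$, so
\begin{equation}
\Pi D\le5\eps^2/\tau^2,\qquad 0\le-\Pi'/\Pi\le2/\tau .
\label{reg}
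\end{equation}
In particular $\tau^2\Pi(\tau)$ is nondecreasing there.

{\it 2. Uniqueness and existence.} For a stable solution, $g=\ln f$ is a critical point of
\[
\int_0^\beta\Big[\frac{g'^2}2+\sum_j\frac{u_j}je^{jg}\Big]d\tau
+\kappa\sum_\alpha\sum_{j\ge2}\frac{\Pi_\alpha^{*j}(0)}{j}
\]
on the convex set $g(0)=g(\beta)=0$, $w_\alpha\int e^g<1$. The gradient term is strictly convex. Every other term is an integral of exponentials of linear functionals of $g$, and is convex. The solution is thus unique.

The correlators with $f\le1$ form a convex set, which is compact in $L^1$ because they are monotone on $(0,\beta/2)$. Fix $0<\eta<\frac12$. Given such an $f$, multiply all $w_\alpha$ by the largest $s\le1$ for which every $sw_\alpha\int f\le1-\eta$. Form $V$, solve $g''=V$ with zero boundary values, and map $f$ to $e^g\le1$. This map is continuous. The function $g=\int d\rho_V[P_E(\tau)-P_E(0)]/E^2$ is a limit of correlators plus constants, so $e^g$ is a correlator. Schauder's theorem gives a fixed point, and Eq.~(\ref{V}) applies to it.

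Suppose that $s<1$ along a sequence $\eta\to0$. The most strongly coupled branch then has $\int\Pi=1-\eta$ and $\Pi\le\max w_\alpha$. These two conditions keep $M(\Omega_n)\ge\int\Pi(1-\cos\Omega_1\tau)$ away from zero for $n\ne0$. The Fourier coefficients of $D-\Pi$ are $\hat\Pi^2/M$, so $D\ge T/4\eta-O(1)$. Equation~(\ref{V}) then forces $\Pi\to0$ pointwise, which contradicts $\int\Pi\to1$ for bounded $\Pi$. Hence $s=1$ for small $\eta$, and (i) is proved.

{\it 3. The modulus varies slowly.} From here on $\eps$ is small and $T\le J/4$. For $0<r\le\beta/2$ define the running modulus and compliance
\[
m(r)=1-2\int_0^r\Pi,\qquad d(r)=1+2\int_0^rD ,
\]
so that $m(\beta/2)=M(0)$. With $z=Er$, direct integration gives
\[
\frac{z^2}{1+z^2}\le1-e^{-z}\le2\int_0^rP_E\le1 .
\]
Let $q_E=r^{-2}\int_0^rt^2P_E(t)\,dt$. For $z\ge1$, the bound $P_E\ge\frac12Ee^{-Et}$ gives $z^{-2}\le Cq_E$. For $z\le1$, $P_E$ varies by at most a factor $e$ on $[0,r]$, so $\int_0^rP_E\le Cq_E$. In both cases $2\int_0^rP_E-z^2/(1+z^2)$ and $z^2/(1+z^2)^2$ are at most $Cq_E$.

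We integrate these inequalities against the spectral measures of $\Pi$ and $D$. By Eq.~(\ref{reg}), $r^{-2}\int_0^rt^2\Pi\le r\Pi(r)$. At $\Omega=1/r$ we obtain
\begin{gather}
0\le M-m(r)\le Cr\Pi(r),\qquad 1/M\le d(r),\nonumber\\
\Omega^2|M''|\le3\Omega M'\le Cr\Pi(r).
\label{Mm}
\end{gather}

Now take $\tau\le\beta/2$ and $r=\tau/2$. In the identity $D=\Pi+\Pi*D$, keep only the two disjoint arcs of half-width $r$ around $0$ and $\tau$. Convexity of $D$ and $\Pi$ gives
\[
D(\tau)\ge\Pi(\tau)+[1-m(r)]D(\tau)+[d(r)-1]\Pi(\tau),
\]
or $m(r)D(\tau)\ge d(r)\Pi(\tau)$. Monotonicity of $t^2\Pi(t)$ gives
\[
r\Pi(r)\le m(r)-m(\tau)\le2\tau\Pi(\tau).
\]
The left inequality and Eq.~(\ref{Mm}) imply $1/d(r)\le Cm(r)$, so $\Pi(\tau)\le Cm(r)^2D(\tau)$. With Eq.~(\ref{reg}) this yields $\tau\Pi(\tau)\le C\eps\,m(r)$. The right inequality then gives $m(r)\le2m(\tau)$ for small $\eps$.

For $\tau\le1/J$ we also have $\Pi\le w\le\eps J$ and $m\ge1-2\eps$. Writing $\bar\tau=\tau+1/J$ and using $m'=-2\Pi$, we conclude that
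\begin{equation}
\frac{\Pi(\tau)}{m(\tau)}\le\frac{C\eps}{\bar\tau},\qquad
\Big|\ln\frac{m(\tau_1)}{m(\tau_2)}\Big|\le C\eps\Big|\ln\frac{\bar\tau_1}{\bar\tau_2}\Big| .
\label{slow}
\end{equation}

{\it 4. Screening is set by the running modulus.} We claim that for $0<\tau\le\beta/2$, with $m=m(\tau)$,
\begin{equation}
\Big|mD-\frac\Pi m\Big|+\Big|L-\frac\Pi m\Big|\le\frac{C\eps^2}{\bar\tau}.
\label{local}
\end{equation}
Fix $\tau$, regard $m$ as a constant, and put $y(\Omega)=\ln[M(\Omega)/m]$ and $\theta=2\pi T\tau$. Up to additive constants, the two differences have Fourier coefficients $\Phi_n=\Phi(y(\Omega_n))$. For the first $\Phi=2\cosh y-2$, and for the second $\Phi=e^y-1-y$. Both vanish quadratically at $y=0$. Two summations by parts write either difference as
\begin{equation}
T\sum_{n\ge1}(\Phi_{n+1}-2\Phi_n+\Phi_{n-1})\frac{\sin^2(n\theta/2)}{\sin^2(\theta/2)} .
\label{Fejer}
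\end{equation}
For $\Omega\ge\Omega_1$, Eqs.~(\ref{Mm}) and (\ref{slow}) give
\[
|y|\le C\eps(1+|\ln\Omega\tau|),\qquad \Omega|y'|+\Omega^2|y''|\le C\eps .
\]
Also $|y(0)|\le C\eps(1+|\ln\theta|)$. We bound the second difference by the second derivative for $n\ge2$, and term by term for $n=1$. For small $\eps$ it is at most $C\eps^2n^{-2}\max(n\theta,1/n\theta)^{1/2}$ in absolute value. The ratio of sines is at most $\min(n^2,\pi^2/\theta^2)$. The sum (\ref{Fejer}) is thus $O(\eps^2T/\theta)=O(\eps^2/\tau)$, which proves the claim for $\tau\ge1/J$.

For $\tau\le1/J$ we use instead
\[
0\le L-\Pi\le D-\Pi\le T\sum_n\frac{[1-M(\Omega_n)]^2}{M(\Omega_n)}\le C\eps^2J .
\]
The last step follows from $-\ln M(\Omega_n)\le C\eps\ln[1+J/(|\Omega_n|+T)]$, a consequence of Eqs.~(\ref{Mm}) and (\ref{slow}). Since $m=1+O(\eps)$ and $\Pi\le\eps J$ in this range, Eq.~(\ref{local}) follows.

{\it 5. The amplitude.} The function $\sigma$ is concave, with $\sigma(0)=1/J$ and $\beta/\pi<\sigma(\beta/2)<\beta/2$. It satisfies $|\sigma'|\le1$, $|\sigma''|\le1/\sigma$ and $(\ln\sigma)''=-1/\sigma^2$. On $[0,\beta/2]$ it therefore lies between $\max(1/J,2\tau/\pi)$ and $\bar\tau$. By Eq.~(\ref{slow}), $m(\sigma(\tau))=m(\tau)[1+O(\eps)]$. On $[0,\beta]$ define
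\[
B(\tau)=\kappa\sum_\alpha\frac{w_\alpha^2}{m_\alpha(\sigma(\tau))^2}\ge J^2,\qquad Z=\sigma^2f^2B .
\]
Equations~(\ref{slow}) and (\ref{local}) give
\begin{gather}
\kappa\sigma^2\sum_\alpha\Pi_\alpha D_\alpha=Z+O(\eps),\nonumber\\
\kappa\sigma^2\sum_\alpha L_\alpha^2=Z+O(\eps).
\label{Z}
\end{gather}
By Eqs.~(\ref{reg}) and (\ref{slow}), the first and second derivatives of $\ln m_\alpha(\sigma(\tau))$ are $O(\eps/\sigma)$ and $O(\eps/\sigma^2)$. Hence $(\ln B)''=O(\eps/\sigma^2)$, and Eq.~(\ref{main}) becomes
\[
\tfrac12\sigma^2(\ln Z)''=Z-1+\sigma^2U(f)+O(\eps),
\]
with $Z(0)=Z(\beta)=1+O(\eps)$.

At an interior maximum the left side is not positive, so $Z\le1+C\eps$. At an interior minimum with $Z<1$ we have $f\le1/J\sigma$, and hence $\sigma^2U(f)\le\delta$. The left side is not negative there, so $Z\ge1-\delta-C\eps$. With Eq.~(\ref{Z}) this proves (ii). $\square$

The absorption at a given frequency follows from these estimates. Let $\eps$, $\delta$ and $T/J$ tend to zero in any manner, and choose units with $\pi T=1$. Then $Z\to1$ and $B(\tau)/B(\beta/2)\to1$, so $f(\tau)/f(\beta/2)\to1/\sin\tau$. Also $\Pi_\alpha(\beta/2)=\eps\,b_\alpha M_\alpha(0)[1+o(1)]$, where
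\[
b_\alpha\propto w_\alpha/M_\alpha(0),\qquad 2b_t^2+b_l^2=1 .
\]
Since $|f(\tau+it)|\le f(\tau)$, Vitali's theorem shows that the function $h$ of Eq.~(\ref{h}) tends to $\ln\cosh t$, with its derivatives, on bounded intervals.

To control large $t$, note that $h''=V(\beta/2+it)$. Because $V/f$ is a correlator, Eq.~(\ref{V}) gives $|h''|\le2e^{-h}$. Thus $h'^2-4e^{-h}$ cannot decrease while $h'>0$. At $t=3$ its limit exceeds $\frac12$, so eventually $h'\ge\frac12$ for all $t\ge3$. Dominated convergence then applies to
\[
-\frac{{\rm Im}\,M^R(\omega)}{\sinh(\beta\omega/2)}=\Pi(\beta/2)\int_{-\infty}^\infty e^{-h(t)}\cos\omega t\,dt .
\]
The integral tends to $\pi/\cosh(\beta\omega/2)$, uniformly and together with its first derivative.

Finally, let $\omega\le\Lambda$ with $\Lambda\ge1$ fixed, and split the dispersion integral for $M^R(\omega)-M(\Omega_1)$ at $E=2\Lambda$. The lower part is $O(\eps M(0))$ by the bounds just obtained on the spectral density and its derivative. The upper part is $O(\Omega_1M'(\Omega_1))=O(\eps M(0))$ by Eq.~(\ref{Mm}). Hence $M^R(\omega)=M(0)[1+O(\eps)]$, and $\phi_\alpha=\pi\eps\,b_\alpha\tanh(\beta\omega/2)[1+o(1)]$.

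With Eq.~(\ref{ll}) we arrive at the main result,
\begin{gather}
\Big(\frac\lambda l\Big)_\alpha=\frac{2\pi^2b_\alpha}{\sqrt\kappa}\tanh\frac{\omega}{2T},\nonumber\\
2\phi_t^2+\phi_l^2=\frac{\pi^2}{\kappa}\tanh^2\frac\omega{2T}.
\label{result}
\end{gather}
The relative error tends to zero with $\eps$, $\delta$ and $T/J$, uniformly for bounded $\omega/T$.

For $T\ll\omega\ll J$ the formula for $\phi_\alpha$ holds on average over any band of fixed relative width, up to $o(\eps)$, with $m_\alpha(1/\omega)$ in place of $M_\alpha(0)$. Indeed, for $\tau\le\beta/2$, Eq.~(\ref{L}) differs from the Laplace transform of $\phi_\alpha/\pi$ by at most $L_\alpha(\beta/2)=O(\eps T)$. At fixed $\omega\tau$ it equals $\eps[b_\alpha+o(1)]/\tau$. The continuity theorem for Laplace transforms then applies.

The couplings decide only how the total in Eq.~(\ref{result}) is shared among the branches. Suppose the blocks couple to shear alone, $\chi_0=0$, which is the analogue of the assumption of Ref.~\cite{Turlakov}. Equation~(\ref{w}) then gives $b_l/b_t=\frac43(c_t/c_l)^2$ in terms of the renormalized velocities, and
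\begin{equation}
\Big(\frac\lambda l\Big)_t=\frac{\pi^2\sqrt N}{p}\Big(\frac a\xi\Big)^{3/2}
\frac{\tanh(\omega/2T)}{\sqrt{2+\frac{16}9(c_t/c_l)^4}} .
\label{shear}
\end{equation}
The longitudinal ratio is smaller by the factor $\frac43(c_t/c_l)^2$.

Equation~(\ref{result}) has the frequency and temperature dependence of the Standard Model, although there are no two-level systems. The usual kinetic formula therefore gives a thermal conductivity proportional to $T^2$. The static sound velocity follows from $\ln M(0)=-\int_0^\beta L$. For $w_l=w_t$, Eq.~(\ref{two}) gives
\[
\ln\frac{c(T)}{c_{\rm bare}}=-\frac{1+O(\eps+\delta)}{\sqrt{3\kappa}}\,{\rm arccosh}\frac J\nu
\simeq\frac{\ln(\pi T/2J)}{\sqrt{3\kappa}} .
\]
The same constant $C_0=(3\kappa)^{-1/2}$ thus governs the absorption and the logarithmic velocity shift, as it does in the Standard Model.

We now compare with earlier work. Turlakov \cite{Turlakov} and Lubchenko and Wolynes \cite{LW} obtained $\lambda/l\sim(a/\xi)^3$ from phenomenological estimates. Equation~(\ref{shear}) is also a count of modes, but it has a different exponent, a computed coefficient and the saturation factor. Theories of interacting defects or oscillators \cite{defects} and local mean-field theories \cite{local} argue for a narrow range of $C_0$, without such two-sided bounds.

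The closest work on glasses is that of Vural and Leggett \cite{VL}, who traced the small absorption to the large number of stress channels. They argued heuristically that it decays as an inverse logarithm at low frequency, noting that a constant value makes the Kramers--Kronig integral diverge. In the present model with $u_1=0$ and small $\eps$ and $\delta$, Eq.~(\ref{two}) excludes such a decay on every scale. The divergence appears in $\ln M$ and describes a very slow power-law softening.

The $\tanh$ spectrum and the cancellation of the coupling from products of propagators are known features of SYK models \cite{SY,MS}. For $p=2$, one branch and $H_b=0$, our saddle-point equations are those of the Yukawa and low-rank SYK models \cite{YSYK,KCA}. Kim, Cao and Altman \cite{KCA} found, by a scaling ansatz and numerically, an SYK regime that ends at an exponentially low temperature. Below it a second scaling regime appears if the softest bosons are macroscopically degenerate. Isotropic elasticity supplies this degeneracy automatically, since $w_\alpha$ does not depend on the wavevector. The new elements here are this observation, the absorption law, and bounds that hold uniformly through both regimes.

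The model can be tested. A perturbation that changes deformation potentials and moduli without changing $\kappa$ must leave $2\phi_t^2+\phi_l^2$ fixed. Stronger coupling must drive the absorption up to a ceiling, which resembles the saturation seen in irradiated silicon \cite{Liu}.

The specific heat gives a rough check that is not part of the theorem. For $U=0$ and $\eps\to0$ at fixed $T/J$, the action is that of the large-$q$ SYK model with $q=2p$. Its low-temperature specific heat is $\pi^2NT/q^2J$ per block \cite{MS}. Per atom this equals $(2\phi_t^2+\phi_l^2)T/J$, with the loss angles taken at $\omega\gg T$. In vitreous silica $\phi\approx10^{-3}$, and the linear specific heat per atom is about $3\times10^{-6}\,T/{\rm K}$ \cite{Zeller}. These numbers give $J\approx1$~K, which is roughly where the universal regime ends.

The origin of the universality is simple. The loss is proportional to the coupling $w$ divided by the bandwidth of the stress fluctuations. At strong coupling that bandwidth is itself generated by the elastic modes. Their contributions add in quadrature, so it is of order $\sqrt\kappa\,w$, and $w$ cancels.

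Several questions remain open. The theory does not determine $\kappa$, just as Ref.~\cite{Turlakov} does not determine $\xi/a$. The value $\lambda/l\approx1/150$ needs $\kappa\approx3\times10^6$. This makes the expansion parameter very small, $\eps\approx6\times10^{-4}$, but it requires $\xi/a$ of order $10^2$ or more, far beyond medium-range order. The constants $C$ and $\eps_0$ have not been evaluated. The model describes the resonant regime only, and it does not produce the relaxational plateau at $\omega\ll T$. Echoes and other nonlinear effects are not treated.

In conclusion, elastic coupling alone produces a sound absorption that is independent of the coupling strength in a solvable model of generic blocks. The absorption is given by Eq.~(\ref{result}), and its size is the inverse square root of the number of elastic modes per internal degree of freedom.

\end{document}
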